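\documentclass{amsart}

\usepackage{amssymb,mathrsfs,dsfont}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{{\mathds{N}}}
\newcommand{\R}{{\mathds{R}}}
\newcommand{\C}{{\mathds{C}}}
\newcommand{\A}{{\mathfrak{A}}}
\newcommand{\B}{{\mathfrak{B}}}
\newcommand{\D}{{\mathfrak{D}}}
\newcommand{\M}{{\mathscr{M}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\bA}{{\mathds{A}}}
\newcommand{\bB}{{\mathds{B}}}
\newcommand{\bD}{{\mathds{D}}}
\newcommand{\bE}{{\mathds{E}}}
\newcommand{\Lip}{{\mathsf{L}}}
\newcommand{\DN}{{\mathsf{D}}}
\newcommand{\p}{{\mathsf{p}}}
\newcommand{\mk}{{\mathsf{mk}}}
\newcommand{\States}{{\mathscr{S}}}
\newcommand{\Lmod}{{\mathsf{\Lambda}^{\ast\mathsf{mod}}}}
\newcommand{\Lw}{{\mathsf{\Lambda}^{\mathsf{w}}}}
\newcommand{\sa}[1]{{\mathfrak{sa}(#1)}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
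\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[The completion of the dual modular propinquity]{Chains of tunnels and the completion of the dual modular propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Latr\'emoli\`ere's dual modular propinquity is a metric, up to full modular quantum isometry, on the class of metrized quantum vector bundles, and we determine its completion. This metric has been stated to be complete. That statement is false, already over a two-point space. It becomes true once the domain of a D-norm is asked to generate the module rather than to be dense in it, a change which alters no distance. It is also true for the bundles which obey a given modular quasi-Leibniz inequality. The same results hold for metrical quantum vector bundles. The triangle inequality and completeness come from one construction, and the functions in the Leibniz inequalities need not be continuous.
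\end{abstract}
\maketitle

\section{Introduction}

The dual modular propinquity, introduced by Latr\'emoli\`ere in \cite{L21}, is a distance of Gromov-Hausdorff type between metrized quantum vector bundles. These are Hilbert modules over quantum compact metric spaces which carry a densely defined norm, the D-norm, in the role of a connection. An extension to metrical quantum vector bundles, on which a second quantum compact metric space acts, underlies the propinquity for spectral triples \cite{L22}. The main result of \cite{L21} has two parts. The dual modular propinquity is a metric up to full modular quantum isometry \cite[Theorem 3.22]{L21}, and it is complete when the functions which govern the Leibniz inequalities are continuous \cite[Theorem 5.3]{L21}. The metrical versions are \cite[Theorems 4.9 and 5.4]{L21}. We quote that paper from its arXiv version.

Our purpose is to find a simpler proof. We obtain one for the first part at full strength. \emph{We do not prove the second part as stated, because it is false.} On $\C^2$, seen as a module over the functions on two points, the D-norms
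\[
 \DN_n(\omega)=\max\{|\omega_1|,\ |\omega_2|,\ n|\omega_1-\omega_2|\}
\]
form a Cauchy sequence without a limit (Theorem (\ref{counter-thm})). Their unit balls collapse into the line $\C(1,1)$, which is not dense. This is possible because \cite{L21} drops the modular quasi-Leibniz inequality of \cite{L19}, which controlled the D-norm of a product $a\omega$. To our knowledge, this failure has not been recorded before.

The line $\C(1,1)$ does still generate the module, and we show that nothing worse can happen. Call a bundle \emph{weak} if the domain of its D-norm is only required to generate the module. In place of the completeness theorem, we prove the following, in both the metrized and the metrical settings, and with no continuity hypothesis.
\begin{enumerate}
\item The propinquity extends to a complete metric on the weak bundles, and this is the completion of the space of \cite{L21} (Theorem (\ref{complete-thm})).
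\item A Cauchy sequence has a limit in the sense of \cite{L21} if and only if it satisfies an explicit uniform density condition (Theorem (\ref{criterion-thm})).
\item The propinquity, exactly as defined in \cite{L21}, is complete on the bundles in the original sense of \cite{L19}. It is also complete on the bundles whose module is a Hilbert space, which include those arising from spectral triples (Corollary (\ref{classes-cor})).
\end{enumerate}

The argument of \cite{L21} rests on the proofs of coincidence and completeness for the base spaces in \cite{L15}, and on the target sets and diagonal extractions of \cite{L19}. We use none of these. Instead, we express the extent of a tunnel as the best constant in an inequality $\|d\|\leq\|\pi d\|+\varepsilon\Lip(d)$. States then leave the picture, and the algebra and the module can be handled together. The inequality telescopes along a chain of tunnels, and produces a tunnel from the start of the chain to its ultraproduct. Finite chains give the triangle inequality, and infinite chains give completeness. The same inequality shows that tunnels with vanishing extents yield the graph of an isomorphism. Beyond textbook functional analysis, we quote only Rieffel's compactness criterion \cite{R98}.

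Several ingredients have earlier sources. Building a tunnel from the compatible sequences along a chain is Latr\'emoli\`ere's idea \cite[Section 6]{L15}, \cite[Section 5]{L21}. One half of Lemma (\ref{extent-lemma}) is essentially \cite[Proposition 4.4]{L15}, and the other half is a routine use of the Hahn-Banach theorem. Our proof of coincidence is an ultrafilter form of his target set argument. The direct sum in Lemma (\ref{sum-lemma}) descends from Rieffel's bridges \cite{R04} and from similar sums in \cite{L17,L21}. Guido and Isola \cite{GI} introduced Lipschitz ultraproducts to describe limits for Rieffel's and Kerr's distances, and proved that Kerr's distance is not complete on C*-algebras. Theorem (\ref{criterion-thm}) is a module analogue of their criterion for a limit to inherit a product.

We begin with the definitions. We then prove the metric properties for metrized quantum vector bundles, and check the few additional points needed for metrical ones. The last section deals with completeness. The comparison with the modular propinquity of \cite{L19} plays no role here, and we do not revisit it.

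\section{Metrized Quantum Vector Bundles and their Ultraproducts}

\begin{notation}
For a unital C*-algebra $\A$, we write $\sa{\A}$ for the self-adjoint part, $\States(\A)$ for the state space, and $\Re a$, $\Im a$ for the real and imaginary parts of $a\in\A$. Hilbert modules are left modules, with inner products linear in the first variable. A seminorm equals $\infty$ off its domain.

We fix a \emph{permissible pair} $(F,H)$. This means that $F:[0,\infty)^4\to[0,\infty)$ and $H:[0,\infty)^2\to[0,\infty)$ are nondecreasing in each variable, with $F(x,y,l,m)\geq xm+yl$ and $H(x,y)\geq 2xy$.
\end{notation}

\begin{definition}
A \emph{quantum compact metric space} $(\A,\Lip)$ is a unital C*-algebra with a densely defined, lower semicontinuous seminorm $\Lip$ on $\sa{\A}$ which vanishes exactly on $\R1$, such that
\[
 \mk_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}
\]
metrizes the weak* topology of $\States(\A)$, and such that for $a,b\in\dom\Lip$,
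\begin{equation}\label{F-eq}
 \max\{\Lip(\Re(ab)),\Lip(\Im(ab))\}\leq F(\|a\|,\|b\|,\Lip(a),\Lip(b)).
\end{equation}
\end{definition}

\begin{definition}
A \emph{weak bundle} $\bA=(\M,\DN,\A,\Lip)$ consists of a quantum compact metric space $(\A,\Lip)$, a Hilbert $\A$-module $\M$, and a norm $\DN$ on a complex subspace $\dom\DN$ of $\M$, subject to three conditions. The unit ball of $\DN$ is compact in $\M$. The set $\A\cdot\dom\DN$ spans a dense subspace of $\M$. For $\omega,\eta\in\dom\DN$,
\begin{equation}\label{H-eq}
 \|\omega\|\leq\DN(\omega),\qquad
 \max\{\Lip(\Re\inner{\omega}{\eta}),\Lip(\Im\inner{\omega}{\eta})\}\leq H(\DN(\omega),\DN(\eta)).
\end{equation}
We call $\bA$ a \emph{bundle} if $\dom\DN$ itself is dense in $\M$.
\end{definition}

Thus our bundles are exactly the $(F,H)$-metrized quantum vector bundles of \cite[Definition 2.8]{L21}.

\begin{convention}
The \emph{elements} of $\bA$ are of two \emph{kinds}: the members of $\sa{\A}$ and those of $\M$. Every sum, sequence or set of elements involves a single kind. The \emph{gauge} $\p(x)$ of an element is $\Lip(x)$ or $\DN(x)$ according to its kind, and $x$ is \emph{Lipschitz} if $\p(x)<\infty$. The \emph{operations} are linear combinations (real or complex, according to the kind) and the real and imaginary parts of $ab$ and $\inner{\omega}{\eta}$. We use the same letters $\Lip$, $\DN$, $\p$ for all bundles.
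\end{convention}

Consider the following two conditions.
\begin{itemize}
\item[(R)] There is $r\geq0$ such that $\dist(a,\R1)\leq r\Lip(a)$ for all $a\in\dom\Lip$.
\item[(C)] For each kind and all $R,l\geq0$, the set $\{x:\|x\|\leq R,\ \p(x)\leq l\}$ is compact.
\end{itemize}
Rieffel's criterion \cite[Proposition 1.6, Theorem 1.9]{R98} applies to any densely defined seminorm $\Lip$ on $\sa{\A}$ with kernel $\R1$. It states that $\mk_\Lip$ metrizes the weak* topology if and only if (R) holds and $\{a:\|a\|\leq1,\Lip(a)\leq1\}$ is totally bounded. Also, (C) implies lower semicontinuity, and (R) implies $\ker\Lip\subseteq\R1$. So a quadruple with $\Lip(1)=0$ which satisfies (\ref{F-eq}), (\ref{H-eq}) and the two density requirements is a weak bundle if and only if it satisfies (R) and (C).

The density requirements can always be arranged. Suppose that $\Lip(1)=0$ and that the Lipschitz elements of a quadruple $(\M,\DN,\A,\Lip)$ are stable under the operations. Then the closure $\A^\circ$ of $\dom\Lip+i\dom\Lip$ is a unital C*-algebra, and the closed span $\M^\circ$ of $\A^\circ\cdot\dom\DN$ is a Hilbert $\A^\circ$-module. We call $(\M^\circ,\DN,\A^\circ,\Lip)$ the \emph{core} of the quadruple. It has the same Lipschitz elements.

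\begin{definition}
A \emph{morphism} is a unital *-morphism between the algebras together with a linear map between the modules, both written $\pi$, such that $\pi(a\omega)=\pi(a)\pi(\omega)$ and $\inner{\pi\omega}{\pi\eta}=\pi\inner{\omega}{\eta}$. It is a \emph{(modular) quantum isometry} if both maps are onto and
\[
 \p(x)=\inf\{\p(y):\pi y=x\}
\]
for each element $x$ of the target. It is \emph{full} if, in addition, both maps are injective.
\end{definition}

\begin{remark}\label{onto-rmk}
Morphisms are contractive and have closed range. This is standard for the algebra map. For the module map, let $c=\|\pi\xi\|>0$ and $g(t)=c/\max\{c,\sqrt t\}$. Then $g(\inner{\xi}{\xi})\xi$ has norm at most $c$ and the same image as $\xi$, so $\pi$ induces an isometry modulo its kernel. Consequently, a morphism whose range contains all Lipschitz elements is onto, as soon as its target satisfies the density requirements.
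\end{remark}

We fix a free ultrafilter $\U$ on $\N$. The next definition adapts that of \cite{GI}.

\begin{definition}
Let $(\bA_n)$ be a sequence of weak bundles. The bounded sequences, modulo those whose norms tend to $0$ along $\U$, form a C*-algebra and a Hilbert module over it, with $\|[x_n]\|=\lim_\U\|x_n\|$. Set
\[
 \p(x)=\inf\bigl\{\sup\nolimits_n\p(x_n):x=[x_n]\bigr\}.
\]
The Lipschitz elements are stable under the operations, since $F$ and $H$ are monotone. The \emph{ultraproduct} $\bA_\U$ is the core of this quadruple.
\end{definition}

\begin{remark}\label{constant-rmk}
Discarding finitely many terms does not change $\bA_\U$. If $\bA_n=\bB$ for all large $n$, then $\bA_\U$ is $\bB$, embedded as the constant sequences. Indeed, by (C), a bounded sequence in $\bB$ with gauges at most $l$ converges along $\U$ to an element of gauge at most $l$.
\end{remark}

\section{The Dual Modular Propinquity}

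\begin{definition}
A \emph{weak tunnel} $\tau=(\bD,\pi_1,\pi_2)$ from $\bA_1$ to $\bA_2$ is a weak bundle $\bD$ with quantum isometries $\pi_j:\bD\to\bA_j$. It is a \emph{tunnel} if $\bD$ is a bundle. If $\D$ and $\A_j$ are the underlying algebras, the \emph{extent} $\chi(\tau)$ is the larger of the two Hausdorff distances, for $\mk_\Lip$, between $\States(\D)$ and $\States(\A_j)\circ\pi_j$.

The \emph{dual modular propinquity} $\Lmod$ between two bundles is the infimum of the extents of the tunnels between them \cite[Definition 3.15]{L21}. The same infimum over weak tunnels, between weak bundles, is denoted by $\Lw$.
\end{definition}

Extents are finite, since $\mk_\Lip$ is bounded. The next lemma is our only use of states.

\begin{lemma}\label{extent-lemma}
Let $\pi:\bD\to\bA$ be a quantum isometry and $\varepsilon\geq0$. The Hausdorff distance between $\States(\D)$ and $\States(\A)\circ\pi$ is at most $\varepsilon$ if and only if
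\begin{equation}\label{extent-eq}
 \|d\|\leq\|\pi d\|+\varepsilon\Lip(d)\qquad\text{for all }d\in\dom\Lip.
\end{equation}
\end{lemma}

\begin{proof}
Suppose the distance is at most $\varepsilon$. Choose $\varphi\in\States(\D)$ with $|\varphi(d)|=\|d\|$, and then, by compactness, $\psi\in\States(\A)$ with $\mk_\Lip(\varphi,\psi\circ\pi)\leq\varepsilon$. This gives $\|d\|\leq|\psi(\pi d)|+\varepsilon\Lip(d)$.

Conversely, assume (\ref{extent-eq}) and let $\varphi\in\States(\D)$. The functional $(\pi d,d)\mapsto\varphi(d)$ is defined on a subspace of $\sa{\A}\oplus\dom\Lip$, and is dominated by the seminorm $(a,d)\mapsto\|a\|+\varepsilon\Lip(d)$. A Hahn-Banach extension gives $\varphi=\psi\circ\pi+\mu$ on $\dom\Lip$, with $\|\psi\|\leq1$ and $|\mu|\leq\varepsilon\Lip$. Then $\mu(1)=0$, so $\psi(1)=1$. Hence $\psi$ defines a state, and $\mk_\Lip(\varphi,\psi\circ\pi)\leq\varepsilon$.
\end{proof}

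Put $\widehat\varepsilon=\max\{\varepsilon,\sqrt{H(1,1)\varepsilon}\}$. If $\DN(\xi)\leq1$, then (\ref{extent-eq}) applied to $\inner{\xi}{\xi}$ gives $\|\xi\|^2\leq\|\pi\xi\|^2+\varepsilon H(1,1)$. By homogeneity, every Lipschitz element $y$ of $\bD$, of either kind, satisfies
\begin{equation}\label{hat-eq}
 \|y\|\leq\|\pi y\|+\widehat\varepsilon\,\p(y).
\end{equation}
By (\ref{hat-eq}) and (C), the infimum in the definition of a quantum isometry is attained. Thus every Lipschitz element $x$ of $\bA$ has a \emph{lift}, by which we mean an element $y$ with $\pi y=x$ and $\p(y)=\p(x)$.

We now come to the main construction.

\begin{theorem}\label{chain-thm}
For $n\in\N$, let $\tau_n=(\bD_n,\pi_n,\rho_n)$ be a weak tunnel from $\bA_n$ to $\bA_{n+1}$. Set $r_k=\sum_{n\geq k}\chi(\tau_n)$ and assume $r_0<\infty$. Then $\bA_\U$ is a weak bundle, and for each $k$ there is a weak tunnel from $\bA_k$ to $\bA_\U$ of extent at most $r_k$.

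Moreover, each Lipschitz element $x$ of $\bA_\U$ has a representative $(x_n)$ with $\|x_n\|\leq\|x\|$ and $\p(x_n)\leq\p(x)$ for all $n$.
\end{theorem}

\begin{proof}
By Remark (\ref{constant-rmk}), it suffices to build the tunnel from $\bA_0$. A \emph{thread} is a sequence $y=(y_n)$ of elements $y_n$ of $\bD_n$ such that
\[
 \rho_ny_n=\pi_{n+1}y_{n+1}\ \text{ for all }n,\qquad \p(y):=\sup\nolimits_n\p(y_n)<\infty.
\]
We write $\bar y_n=\pi_ny_n$. Any Lipschitz element $x$ of $\bA_m$ equals $\bar y_m$ for some thread with $\p(y)=\p(x)$: start from $x$, and alternately lift and project, in both directions along the chain.

\emph{The estimate.} Let $d$ be a thread of self-adjoint elements. By Lemma (\ref{extent-lemma}), both $\|\bar d_n\|$ and $\|\bar d_{n+1}\|$ lie between $\|d_n\|-\chi(\tau_n)\p(d)$ and $\|d_n\|$. Summing along the chain, we get
\begin{equation}\label{thread-eq}
 \|d_n\|\leq\|\bar d_m\|+r_k\,\p(d)\qquad(m,n\geq k).
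\end{equation}
As for (\ref{hat-eq}), it follows that threads of either kind satisfy
\begin{equation}\label{thread-hat-eq}
 \|y_n\|\leq\|\bar y_m\|+\widehat r_k\,\p(y)\qquad(m,n\geq k).
\end{equation}
In particular, threads are bounded.

\emph{Threads form a weak bundle.} In the bounded product of the $\bD_n$, with the supremum norm, give gauge $\infty$ to every element which is not a thread. Inequalities (\ref{F-eq}) and (\ref{H-eq}) hold because $F$ and $H$ are monotone. Let $\bE$ be the core. Condition (R) passes from $\bA_0$ to $\bE$, by (\ref{thread-eq}) applied to $d-t1$, $t\in\R$, with $m=k=0$.

The threads with $\|y\|\leq R$ and $\p(y)\leq l$ form a closed subset of a product of compact sets. So they form a compact set for coordinatewise convergence. If $y,z$ belong to this set, then (\ref{thread-hat-eq}) with $m=k$ gives
\[
 \|y-z\|\leq\max_{n\leq k}\|y_n-z_n\|+2l\,\widehat r_k .
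\]
As $\widehat r_k\to0$, coordinatewise convergence on this set is norm convergence. This proves (C), so $\bE$ is a weak bundle.

\emph{The two ends.} The formulas $\pi y=\bar y_0$ and $\rho y=[\bar y_n]$ define morphisms from $\bE$ to $\bA_0$ and to $\bA_\U$ which do not increase gauges. By (\ref{thread-eq}) and (\ref{thread-hat-eq}), both satisfy (\ref{extent-eq}) and (\ref{hat-eq}) with $\varepsilon=r_0$. We have seen that $\pi$ admits lifts.

To see that $\rho$ does, let $x$ be a Lipschitz element of $\bA_\U$ and $l>\p(x)$. Write $x=[x_n]$ with $\p(x_n)\leq l$. For each $n$, take a thread $y^{(n)}$ of gauge at most $l$ with $\bar y^{(n)}_n=x_n$. These threads are uniformly bounded by (\ref{thread-hat-eq}). By (C), they converge in norm along $\U$ to a thread $y$ with $\p(y)\leq l$. Since
\[
 \|\bar y_n-x_n\|\leq\|y-y^{(n)}\|,
\]
we have $\rho y=x$. The sets $\{y:\rho y=x,\ \p(y)\leq l\}$, for $l>\p(x)$, are therefore nonempty. They are nested, and compact by (\ref{hat-eq}) and (C). Any point of their intersection is a lift of $x$. By Remark (\ref{onto-rmk}), $\pi$ and $\rho$ are onto.

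\emph{The ultraproduct is a weak bundle.} Lifts carry (R) from $\bE$ to $\bA_\U$. They also show that $\{x:\|x\|\leq R,\ \p(x)\leq l\}$ is the image of the compact set $\{y:\|\rho y\|\leq R,\ \p(y)\leq l\}$, which gives (C). Given $x$ and a lift $y$, put $x_n=t_n\bar y_n$, where $t_n\in[0,1]$ is largest such that $\|x_n\|\leq\|x\|$. Since $\lim_\U\|\bar y_n\|=\|x\|$, this is a representative as in the statement. With such representatives, (\ref{F-eq}) and (\ref{H-eq}) pass from the $\bA_n$ to $\bA_\U$ by monotonicity.

Thus $(\bE,\pi,\rho)$ is a weak tunnel, and its extent is at most $r_0$ by Lemma (\ref{extent-lemma}).
\end{proof}

The coincidence property also follows from (\ref{hat-eq}).

\begin{theorem}\label{zero-thm}
If $(\bD_n,\pi_n,\rho_n)$ are weak tunnels from $\bA$ to $\bB$ whose extents tend to $0$, then there is a full quantum isometry from $\bA$ to $\bB$.
\end{theorem}

\begin{proof}
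For elements $x$ of $\bA$ and $x'$ of $\bB$, write $x\sim x'$ if there are elements $y_n$ of $\bD_n$, bounded in norm and in gauge, with $\lim_\U\pi_ny_n=x$ and $\lim_\U\rho_ny_n=x'$. This relation respects the operations, and related elements are Lipschitz by lower semicontinuity. By (\ref{hat-eq}), $x\sim x'$ implies $\|x\|=\lim_\U\|y_n\|=\|x'\|$. Being linear, the relation is therefore one-to-one.

Let $x$ be Lipschitz and let $y_n$ be a lift of $x$ to $\bD_n$. The $y_n$ are bounded by (\ref{hat-eq}). By (C), $x'=\lim_\U\rho_ny_n$ exists, so $x\sim x'$ with $\p(x')\leq\p(x)$. The same holds with $\bA$ and $\bB$ exchanged. Hence $\sim$ is the graph of a bijection $T$ between Lipschitz elements which preserves operations, norms and gauges.

The map $a+ib\mapsto Ta+iTb$ is then a unital *-isomorphism between dense *-subalgebras. It and its inverse have norm at most $2$, so it extends to a *-isomorphism $\theta$ of the C*-algebras. For Lipschitz $\omega,\eta$ we have $\inner{T\omega}{T\eta}=\theta\inner{\omega}{\eta}$. So the assignment
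\[
 \sum\nolimits_ka_k\omega_k\longmapsto\sum\nolimits_k\theta(a_k)T\omega_k\qquad(a_k\in\A,\ \omega_k\in\dom\DN)
\]
transforms inner products by $\theta$. It is thus well defined and isometric, with dense domain and dense range. Together with $\theta$, its closure is a bijective morphism extending $T$, that is, a full quantum isometry.
\end{proof}

It remains to compare weak bundles with bundles. We first show that a small change of the D-norm restores density.

\begin{notation}
For a weak bundle $\bA$, let $K=\{\omega:\DN(\omega)\leq1\}$ and $Q=\{a\in\sa{\A}:\|a\|\leq1,\ \Lip(a)\leq1\}$. The set $QK=\{a\omega:a\in Q,\ \omega\in K\}$ is compact, contains $K$, and spans a dense subspace of $\M$.
\end{notation}

\begin{lemma}\label{dense-lemma}
Let $\bA=(\M,\DN,\A,\Lip)$ be a weak bundle and $\delta>0$. There is a bundle $\bA'=(\M,\DN',\A,\Lip)$ such that the unit ball of $\DN'$ is at Hausdorff distance less than $\delta$ from $K$ in $\M$.
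\end{lemma}

\begin{proof}
Put $q(\omega,\eta)=\Lip(\Re\inner{\omega}{\eta})$ and $h=\inf_{x,y>0}H(x,y)/(xy)\geq2$. By homogeneity, and because $\Im\inner{\omega}{\eta}=\Re\inner{-i\omega}{\eta}$, the second inequality in (\ref{H-eq}) is equivalent to $q\leq h$ on $K\times K$.

The closed convex hull $C$ of $QK$ is compact and balanced, and lies in the unit ball of $\M$. Since $\inner{a\omega}{b\eta}=a\inner{\omega}{\eta}b$ for $a,b\in Q$, inequalities (\ref{F-eq}) and (\ref{H-eq}) bound $q$ on $QK\times QK$ by some constant $c$. By convexity and lower semicontinuity, $q\leq c$ on $C\times C$.

Choose $0<s<\min\{1,\delta/2\}$, and then $0<t\leq s$ with $(1-s)^2h+3tc\leq h$. The set
\[
 K'=(1-s)K+tC
\]
is compact, convex and balanced, lies in the unit ball of $\M$, and spans a dense subspace. Its Hausdorff distance from $K$ is at most $s+t<\delta$. As $K\subseteq C$, we have $q\leq(1-s)^2h+(2t+t^2)c\leq h$ on $K'\times K'$. Take for $\DN'$ the Minkowski functional of $K'$.
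\end{proof}

Next, we turn approximate quantum isometries into exact ones.

\begin{lemma}\label{sum-lemma}
Let $\pi_j:\bD\to\bA_j$, $j=1,2$, be morphisms of weak bundles, not necessarily onto, which satisfy (\ref{extent-eq}). Suppose that for each $j$ and each kind, the image of $\{\p\leq1\}$ under $\pi_j$ is at Hausdorff distance less than $\delta$, in norm, from the set $\{\p\leq1\}$ of $\bA_j$. Then there is a weak tunnel from $\bA_1$ to $\bA_2$ of extent at most $\varepsilon+2\delta$. It is a tunnel if $\bD$, $\bA_1$ and $\bA_2$ are bundles.
\end{lemma}

\begin{proof}
For an element $z=(z_1,z_0,z_2)$ of $\bA_1\oplus\bD\oplus\bA_2$, set
\[
 \p(z)=\max\bigl\{\p(z_1),\p(z_0),\p(z_2),\ \delta^{-1}\|z_1-\pi_1z_0\|,\ \delta^{-1}\|z_2-\pi_2z_0\|\bigr\}.
\]
The Lipschitz elements are the triples of Lipschitz elements, so either form of density is inherited from the summands. So is (C), as $\p$ is lower semicontinuous. If $z,w$ are Lipschitz and $\ast$ denotes the product or the inner product, then
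\begin{equation}\label{sum-eq}
 \|z_j\ast w_j-\pi_j(z_0\ast w_0)\|\leq\delta\bigl(\|z\|\p(w)+\p(z)\|w\|\bigr).
\end{equation}
With permissibility, this gives (\ref{F-eq}) and (\ref{H-eq}).

For self-adjoint Lipschitz $z$, we have $\|z_0\|\leq\|z_1\|+(\varepsilon+\delta)\p(z)$ and $\|z_2\|\leq\|z_0\|+\delta\p(z)$. With the symmetric inequalities, we get
\[
 \|z\|\leq\|z_j\|+(\varepsilon+2\delta)\p(z)\qquad(j=1,2).
\]
Applied to $z-t1$, this gives (R). Finally, if $\p(z_1)\leq1$, the hypothesis provides first $z_0$ and then $z_2$ such that $\p(z)\leq1$, and symmetrically. So the two outer projections are quantum isometries, and Lemma (\ref{extent-lemma}) bounds the extent.
\end{proof}

\begin{proposition}\label{compare-prop}
The function $\Lw$ is finite, and agrees with $\Lmod$ on bundles. Every weak bundle is a limit of bundles for $\Lw$.
\end{proposition}

\begin{proof}
Each assertion is a case of Lemma (\ref{sum-lemma}). For finiteness, let $\bD$ be the zero module over $\C$, let $\varepsilon=0$, and take $\delta$ larger than $1$ and than the constants in (R) for $\bA_1$ and $\bA_2$.

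Next, let $\tau=(\bD,\pi_1,\pi_2)$ be a weak tunnel between bundles and let $\delta>0$. Since lifts exist, each $\pi_j$ maps $\{\p\leq1\}$ onto $\{\p\leq1\}$. Replace $\bD$ by the bundle $\bD'$ of Lemma (\ref{dense-lemma}). Then Lemma (\ref{sum-lemma}) gives a tunnel of extent at most $\chi(\tau)+2\delta$. So $\Lmod\leq\Lw$ on bundles, and the reverse inequality is trivial.

Last, take $\bD=\bA_1=\bA$ and $\bA_2=\bA'$ as in Lemma (\ref{dense-lemma}), with the identity maps and $\varepsilon=0$. We get $\Lw(\bA,\bA')\leq2\delta$.
\end{proof}

One may also restrict the infimum to a class $\mathcal T$ of tunnels which is \emph{appropriate} for a class $\mathcal C$ of bundles \cite[Definition 3.12]{L21}. This means that the tunnels of $\mathcal T$ have their ends in $\mathcal C$ and join any two members of $\mathcal C$, that $\mathcal T$ is closed under reversal and contains $(\bA,\mathrm{id},\pi)$ for every full quantum isometry $\pi$ between members of $\mathcal C$, and that the outer ends of consecutive $\tau_1,\tau_2\in\mathcal T$ are joined in $\mathcal T$ with extent at most $\chi(\tau_1)+\chi(\tau_2)+\varepsilon$, for every $\varepsilon>0$.

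\begin{theorem}\label{metric-thm}
Up to full quantum isometry, $\Lw$ is a metric on weak bundles and $\Lmod$ is a metric on bundles. So is the propinquity defined on $\mathcal C$ by any appropriate class of tunnels.
\end{theorem}

\begin{proof}
Symmetry is clear, and a full quantum isometry $\pi$ gives the weak tunnel $(\bA,\mathrm{id},\pi)$ of extent $0$. Let $\tau_0$ join $\bA_0$ to $\bA_1$, and let $\tau_1$ join $\bA_1$ to $\bA_2$. Continue this chain with copies of $(\bA_2,\mathrm{id},\mathrm{id})$. By Theorem (\ref{chain-thm}) and Remark (\ref{constant-rmk}), there is a weak tunnel from $\bA_0$ to $\bA_2$ of extent at most $\chi(\tau_0)+\chi(\tau_1)$. With Proposition (\ref{compare-prop}), this shows that $\Lw$ and $\Lmod$ are pseudo-metrics. For an appropriate class, the pseudo-metric axioms hold by definition. In every case, distance zero yields a full quantum isometry by Theorem (\ref{zero-thm}).
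\end{proof}

\section{The Dual Metrical Propinquity}

We now let a second algebra act on the module. Fix $G:[0,\infty)^3\to[0,\infty)$, nondecreasing in each variable, with $G(x,y,z)\geq(x+y)z$.

\begin{definition}
A \emph{(weak) metrical bundle} is a (weak) bundle together with a quantum compact metric space $(\B,\Lip)$ and a unital *-representation of $\B$ by adjointable operators on $\M$, such that for all Lipschitz $b\in\sa{\B}$ and $\omega\in\M$,
\begin{equation}\label{G-eq}
 \DN(b\omega)\leq G(\|b\|,\Lip(b),\DN(\omega)).
\end{equation}
We regard $\sa{\B}$ as a third kind of element, and add $b\omega$ and the real and imaginary parts of products in $\B$ to the operations. A morphism now includes a unital *-morphism between the acting algebras, with $\pi(b\omega)=\pi(b)\pi(\omega)$. Quantum isometries and tunnels are defined as before. The extent is the largest of four Hausdorff distances, two for the base algebras and two for the acting algebras.
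\end{definition}

The resulting distance between metrical bundles is the \emph{dual metrical propinquity} of \cite[Definition 4.6]{L21}. In (\ref{G-eq}) we follow \cite[Definition 4.2]{L21} and the proofs there; \cite[Definition 2.12]{L21} prints $\|\omega\|$ in place of $\DN(\omega)$. We call a class of metrical tunnels appropriate if it meets the conditions listed before Theorem (\ref{metric-thm}).

\begin{theorem}\label{metrical-thm}
All results of Section 3 hold for metrical bundles. In particular, the dual metrical propinquity is a metric up to full metrical quantum isometry.
\end{theorem}

\begin{proof}
The third kind of element is treated exactly like the first, so only the action and (\ref{G-eq}) need attention. Adjointable operators commute with $\A$. Hence the algebra $\B^\circ$ of a core preserves $\M^\circ$, as $b(a\omega)=a(b\omega)$. In sums, products and ultraproducts, the action is coordinatewise.

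In Theorem (\ref{chain-thm}), inequality (\ref{G-eq}) passes to threads and to $\bA_\U$ by monotonicity, just as (\ref{F-eq}) does.

In Theorem (\ref{zero-thm}), we also have $T(b\omega)=T(b)T(\omega)$. So the module map intertwines the actions of Lipschitz $b$ on the vectors $a\omega$. By linearity and continuity, it intertwines the full actions.

In Lemma (\ref{dense-lemma}), inequality (\ref{G-eq}) says that $b(zK)\subseteq G(\|b\|,\Lip(b),z)K$ for all $z>0$. As $b$ is linear, continuous and commutes with $Q$, this inclusion holds with $C$ in place of $K$, and hence with $K'$.

In Lemma (\ref{sum-lemma}), inequality (\ref{sum-eq}) also holds when $\ast$ is the action. Its right side is then at most $\delta(\|z\|+\Lip(z))\DN(w)$, and (\ref{G-eq}) follows. For finiteness in Proposition (\ref{compare-prop}), let $\C$ act on the zero module.
\end{proof}

\section{Completeness}

Everything in this section applies both to bundles and to metrical bundles. In the latter case, $\Lmod$ and $\Lw$ stand for the dual metrical propinquity and its extension.

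\begin{theorem}\label{complete-thm}
The metric $\Lw$ is complete, and the class of weak bundles is the completion of the class of bundles for $\Lmod$. If $\sum_n\Lw(\bA_n,\bA_{n+1})<\infty$, then $(\bA_n)$ converges to $\bA_\U$.
\end{theorem}

\begin{proof}
Under the last hypothesis, choose weak tunnels from $\bA_n$ to $\bA_{n+1}$ with summable extents. Theorem (\ref{chain-thm}) gives $\Lw(\bA_k,\bA_\U)\leq r_k\to0$. Every Cauchy sequence has a subsequence of this form, so $\Lw$ is complete. By Proposition (\ref{compare-prop}), the bundles embed isometrically and densely.
\end{proof}

The completion does contain new points.

\begin{theorem}\label{counter-thm}
For every choice of permissible functions, $\Lmod$ is not complete on the class of all bundles. Thus \cite[Theorems 5.3 and 5.4]{L21} are false as stated.
\end{theorem}

\begin{proof}
Let $\A=\M=\C^2$, with $\Lip(a)=|a_1-a_2|$ and $\inner{\omega}{\eta}=(\omega_1\overline{\eta_1},\omega_2\overline{\eta_2})$. For $n\geq1$, set
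\[
 \DN_n(\omega)=\max\{|\omega_1|,\ |\omega_2|,\ n|\omega_1-\omega_2|\}.
\]
Let $\DN_\infty=\sup_n\DN_n$, whose domain is $\C(1,1)$. Inequalities (\ref{F-eq}) and (\ref{H-eq}) follow from
\[
 |\omega_1\overline{\eta_1}-\omega_2\overline{\eta_2}|\leq\|\omega\|\,|\eta_1-\eta_2|+|\omega_1-\omega_2|\,\|\eta\|.
\]
So $\bA_n=(\M,\DN_n,\A,\Lip)$ is a bundle for finite $n$, while $\bA_\infty$ is a weak bundle which is not a bundle. In the metrical case, let $\B=\C$ act by scalars.

The unit balls satisfy $K_\infty\subseteq K_n$, and each $\omega\in K_n$ is within $1/n$ of $(\omega_1,\omega_1)\in K_\infty$. Lemma (\ref{sum-lemma}), with $\bD=\bA_n$ and the identity maps, gives $\Lw(\bA_n,\bA_\infty)\leq2/n$. By Proposition (\ref{compare-prop}), $(\bA_n)$ is Cauchy for $\Lmod$. If it converged to a bundle, then Theorem (\ref{zero-thm}) would give a full quantum isometry from that bundle onto $\bA_\infty$. Then $\dom\DN_\infty$ would be dense in $\C^2$, which it is not.
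\end{proof}

\begin{remark}
The proof of \cite[Theorem 5.3]{L21} treats the closure of the module threads as a Hilbert module over the algebra generated by the self-adjoint threads. Without a bound on $\DN(a\omega)$, it need not be one. In our example, its image in the limit is $\C(1,1)$, which is not a $\C^2$-submodule. This is why the core uses the module \emph{generated} by the threads.
\end{remark}

We can say exactly which Cauchy sequences converge to bundles. For a weak bundle $\bA$ and $c>0$, set
\[
 \beta_\bA(c)=\sup\{\dist(a\omega,cK):a\in Q,\ \omega\in K\}.
\]
This is nonincreasing in $c$. The domain of $\DN$ is dense if and only if its closure contains the compact set $QK$. By Dini's theorem, $\bA$ is therefore a bundle if and only if $\beta_\bA(c)\to0$ as $c\to\infty$.

\begin{theorem}\label{criterion-thm}
A Cauchy sequence of bundles $(\bA_n)$ converges to a bundle for $\Lmod$ if and only if
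\[
 \lim_{c\to\infty}\ \sup\nolimits_n\beta_{\bA_n}(c)=0.
\]
\end{theorem}

\begin{proof}
Write $Q_n$ and $K_n$ for the sets attached to $\bA_n$. Assume the condition, and pass to a subsequence whose consecutive distances are summable. By Theorem (\ref{chain-thm}), any $a\in Q$ and $\omega\in K$ in $\bA_\U$ have representatives $a_n\in Q_n$ and $\omega_n\in K_n$. If $\eta_n\in cK_n$ is nearest to $a_n\omega_n$, then $[\eta_n]\in cK$. So $\beta_{\bA_\U}(c)\leq\sup_n\beta_{\bA_n}(c)$, and the limit $\bA_\U$ is a bundle.

Now suppose that the condition fails. Since each $\beta_{\bA_n}$ decreases to $0$, there is $\delta>0$ such that, for every $c$, infinitely many $n$ satisfy $\beta_{\bA_n}(c)>\delta$. Passing to a subsequence, we may assume that consecutive distances are summable, and that there are $a_n\in Q_n$ and $\omega_n\in K_n$ with $\dist(a_n\omega_n,nK_n)>\delta$. Every Lipschitz vector of $\bA_\U$ has a representative in $\prod_ncK_n$ for some $c$, so it lies at distance at least $\delta$ from $[a_n][\omega_n]$. Thus the limit $\bA_\U$ is not a bundle. By Theorem (\ref{zero-thm}), no other limit is.
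\end{proof}

We conclude with two classes on which the completeness claimed in \cite{L21} does hold. The distance is still computed over all tunnels, which need not belong to these classes.

\begin{corollary}\label{classes-cor}
The metric $\Lmod$ is complete on each of the following classes.
\begin{enumerate}
\item For any fixed $G':[0,\infty)^3\to[0,\infty)$, nondecreasing in each variable, the bundles which satisfy the modular quasi-Leibniz inequality of \cite[Definition 3.8]{L19}:
\[
 \DN(a\omega)\leq G'(\|a\|,\Lip(a),\DN(\omega))\quad\text{for all Lipschitz }a\in\sa{\A},\ \omega\in\M.
\]
\item The bundles with base algebra $\A=\C$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\beta_\bA(c)=0$ for $c>G'(1,1,1)$ in the first class, and for $c\geq1$ in the second. By Theorems (\ref{complete-thm}) and (\ref{criterion-thm}), a Cauchy sequence in either class converges to a bundle, namely the ultraproduct of a subsequence. The inequality in (1) passes to this ultraproduct through the representatives of Theorem (\ref{chain-thm}). For (2), an ultraproduct of copies of $\C$ is $\C$.
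\end{proof}

\end{document}
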